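\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Md}{M_{\mathcal{D}}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}

\begin{document}

\title[A Short Proof of the Metric Property]{Conformal Wasserstein Distances: A Short Proof of the Metric Property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Lipman and
Daubechies that their conformal Wasserstein distance $\dd^R$ is a metric on
singly fittable disk-type surfaces. One inequality, valid for all
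transportation plans, shows that at distance zero every point has a
neighborhood that is matched exactly by a M\"obius transformation. This
transformation is a locally constant function of the point, and is therefore
a global isometry. The proof uses no optimal plan and no information about
the surfaces near their boundaries.
\end{abstract}

\maketitle

\section{Introduction}

Comparing shapes, such as the scanned teeth and bones studied in
\cite{Boyer}, calls for a distance between surfaces that is cheap to compute
and that vanishes only on isometric pairs. Lipman and Daubechies
\cite{LD09,LD} constructed such a distance for disk-type surfaces. They
flatten both surfaces conformally onto the hyperbolic disk and solve one mass
transportation problem between the two area measures. Moving mass from $z$ to
$w$ costs the $L^1$ discrepancy between the conformal factors on the disks of
radius $R$ around these points, after the best rotation. Their main result
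\cite[Theorems 3.11 and 3.15]{LD} is that the total cost $\dd^R$ is a
semi-metric, and that for $R>\varrho$ it is a metric on the surfaces whose
conformal factor does not repeat itself on any disk of radius larger than
$\varrho$.

The difficult part is to extract an isometry from $\dd^R=0$. The proof in
\cite{LD} has three stages. First, the cost function is shown to be
continuous, by equicontinuity estimates for M\"obius transformations, and is
extended to the closed disk (Lemmas 3.5, 3.6, 3.8, A.5 and Theorem 3.7
there). Next, weak$*$ compactness gives an optimal plan, and hence a dense
set of points with exactly matched neighborhoods (Theorem 3.9, Lemma 3.14).
Finally, one of these matches is extended to a maximal disk, whose radius is
shown to be infinite by covering its rim with further matched disks. The
later papers \cite{Boyer,LPD} refer back to this proof, and we know of no
other.

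In this paper we work directly with the infimum that defines $\dd^R$. Every
plan must send half the mass of a given small disk into one fixed compact
set. It follows that $\dd^R$ is at least a positive constant times the
minimum of a continuous function over a compact set of M\"obius
transformations (Lemma \ref{lem:local}). When $\dd^R=0$, this yields an exact
match around \emph{every} point, so that the connectedness of the disk
finishes the proof. The M\"obius estimates, the boundary extension, the
optimal plan and the maximal disk construction all drop out. So does the
boundedness of the Euclidean conformal factors, which is used in
\cite[Lemma 3.8]{LD}.

Several ingredients come from earlier work. That two matches must coincide
when they overlap sufficiently is the idea of \cite{LD}; it has a discrete
counterpart in the ``uniqueness of overlaps'' of Mossel and Ross
\cite[Section 2.2]{MR}. The triangle inequality is proved by the usual gluing
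of plans, as in \cite{LD,Villani}. The bound \eqref{e:frechet} is the
classical Fr\'echet inequality; it is used in \cite[Lemma A.3]{LD} to obtain
compactness for a different distance, which we do not consider here. Lemma
\ref{lem:local} is related to a result of Lipman, Puente and Daubechies
\cite[Section 4]{LPD}, who find local near-isometries when $\dd^R$ is small.

Section \ref{s:background} fixes notation and records the standard facts we
need. Section \ref{s:main} contains the whole proof; it ends by deriving the
area version \cite[Theorem 3.17]{LD} from the same argument.

\section{Background and Notations}\label{s:background}

\subsection{Uniformization}

Let $\D$ be the open unit disk with the hyperbolic metric
$(1-|z|^2)^{-2}|dz|^2$, distance $d^H$ and area measure $\vol_H$. The closed
hyperbolic disk with center $z$ and radius $r$ is denoted by $\Omega_{z,r}$;
it is compact.

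The group $\Md$ of M\"obius transformations of $\D$ preserves $d^H$ and
$\vol_H$. Hence, with the abbreviation
$\norm{f}_{z,r}=\int_{\Omega_{z,r}}|f|\,d\vol_H$, we have
\begin{equation}\label{e:invariance}
\norm{f\circ m}_{z,r}=\norm{f}_{m(z),r}\qquad(m\in\Md).
\end{equation}
Put $t_z(u)=(u+z)/(1+\bar zu)$, so that $t_z\in\Md$ and $t_z(0)=z$. Since the
elements of $\Md$ that fix $0$ are the rotations, those that send $z$ to $w$
are
\begin{equation}\label{e:family}
u\longmapsto t_w\big(\sigma\,t_z^{-1}(u)\big),\qquad |\sigma|=1.
\end{equation}
In particular, for compact $K\subset\D$, the set $\{m\in\Md\,;\,m(z)\in K\}$
is compact for locally uniform convergence: it is a continuous image of
$K\times S^1$.

A \emph{disk-type surface} $\M$ is an oriented Riemannian surface of area $1$
that is conformally equivalent to $\D$. In a uniformizing coordinate its
metric is $\mu$ times the hyperbolic metric, and we write $\M=(\D,\mu)$. All
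we use about the \emph{conformal factor} $\mu$ is that it is positive and
continuous on $\D$, with $\int_\D\mu\,d\vol_H=1$. The probability measure
$\mu\,d\vol_H$ is also denoted by $\mu$. Changing the uniformizing coordinate
composes $\mu$ with an element of $\Md$, and the orientation-preserving
isometries from $\M=(\D,\mu)$ onto $\N=(\D,\nu)$ are the $m\in\Md$ with
$\mu=\nu\circ m$.

\subsection{Optimal mass transportation}\label{ss:transport}

The set $\Pi(\mu,\nu)$ of \emph{plans} consists of the Borel probability
measures on $\D\times\D$ whose marginals are $\mu$ and $\nu$. For Borel sets
$B,K\subset\D$, every plan satisfies
\begin{equation}\label{e:frechet}
\pi(B\times K)=\mu(B)-\pi\big(B\times(\D\setminus K)\big)
\geq\mu(B)-\nu(\D\setminus K).
\end{equation}

Two plans $\pi_{12}\in\Pi(\mu_1,\mu_2)$ and $\pi_{23}\in\Pi(\mu_2,\mu_3)$ can
be \emph{glued}: there are random points $Z_1,Z_2,Z_3$ of $\D$ such that
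$(Z_1,Z_2)$ has law $\pi_{12}$ and $(Z_2,Z_3)$ has law $\pi_{23}$. Indeed,
draw $(Z_1,Z_2)$ from $\pi_{12}$, and then draw $Z_3$ from the conditional
law, under $\pi_{23}$, of the second coordinate given that the first equals
$Z_2$.

\section{The conformal Wasserstein distance: from local matches to a global
isometry}\label{s:main}

\subsection{The cost function $d^R_{\mu,\nu}(z,w)$}

Fix $R>0$. The cost function of \cite{LD} is
\begin{equation}\label{e:cost}
d^R_{\mu,\nu}(z,w)=\inf_{m\in\Md,\ m(z)=w}\norm{\mu-\nu\circ m}_{z,R}.
\end{equation}
Its values lie in $[0,2]$, because $\mu$ and $\nu\circ m$ both have integral
$1$.

\begin{lem}\label{lem:cost}
The function $d^R_{\mu,\nu}$ is continuous on $\D\times\D$, and
\begin{align}
d^R_{\mu,\nu}(z,w)&=d^R_{\nu,\mu}(w,z),\label{e:symmetry}\\
d^R_{\mu_1,\mu_3}(z_1,z_3)&\leq
d^R_{\mu_1,\mu_2}(z_1,z_2)+d^R_{\mu_2,\mu_3}(z_2,z_3).\label{e:triangle}
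\end{align}
\end{lem}

\begin{proof}
By \eqref{e:invariance} and \eqref{e:family},
\[
d^R_{\mu,\nu}(z,w)=\inf_{|\sigma|=1}\int_{\Omega_{0,R}}
\big|\mu(t_z(u))-\nu(t_w(\sigma u))\big|\,d\vol_H(u).
\]
The integrand is continuous in $(z,w,\sigma,u)$, and $(\sigma,u)$ ranges over
a fixed compact set; this gives continuity. If $m(z)=w$, then
$\norm{\mu-\nu\circ m}_{z,R}=\norm{\nu-\mu\circ m^{-1}}_{w,R}$ by
\eqref{e:invariance}. Likewise, if $m(z_1)=z_2$ and $n(z_2)=z_3$, then
\[
\norm{\mu_1-\mu_3\circ n\circ m}_{z_1,R}\leq
\norm{\mu_1-\mu_2\circ m}_{z_1,R}+\norm{\mu_2-\mu_3\circ n}_{z_2,R}.
\]
Taking infima over $m,n\in\Md$ gives \eqref{e:symmetry} and
\eqref{e:triangle}.
\end{proof}

\subsection{The transportation distance and its metric property}

For $\M=(\D,\mu)$ and $\N=(\D,\nu)$, the distance of \cite{LD} is
\begin{equation}\label{e:distance}
\dd^R(\M,\N)=T^R(\mu,\nu):=
\inf_{\pi\in\Pi(\mu,\nu)}\int_{\D\times\D}d^R_{\mu,\nu}(z,w)\,d\pi(z,w).
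\end{equation}

\begin{thm}[{\cite[Theorem 3.11]{LD}}]\label{thm:semi}
The quantity $\dd^R$ is independent of the uniformizations. It is
nonnegative and symmetric, satisfies the triangle inequality, and vanishes
on surfaces related by an orientation-preserving isometry.
\end{thm}

\begin{proof}
Clearly $T^R\geq0$, and $T^R$ is symmetric by \eqref{e:symmetry}. Glue any
two plans $\pi_{12}$, $\pi_{23}$ as in Subsection \ref{ss:transport}. The law
of $(Z_1,Z_3)$ lies in $\Pi(\mu_1,\mu_3)$, so taking expectations in
\eqref{e:triangle} gives
\[
T^R(\mu_1,\mu_3)\leq\int d^R_{\mu_1,\mu_2}\,d\pi_{12}
+\int d^R_{\mu_2,\mu_3}\,d\pi_{23}.
\]
The infimum over the two plans yields the triangle inequality. If
$\mu=\nu\circ m$, the image of $\mu$ under $z\mapsto(z,m(z))$ is a plan of
cost $0$. By the triangle inequality, $T^R$ is therefore unchanged when
either argument is composed with an element of $\Md$.
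\end{proof}

We turn to the converse, that $\dd^R=0$ forces an isometry. The hypothesis is
that of \cite[Definition 3.12]{LD}.

\begin{defn}\label{def:fittable}
Let $\varrho>0$. A surface $\N=(\D,\nu)$ is \emph{singly
$\varrho$-${}_H$fittable} if the identity is the only $h\in\Md$ that
satisfies $\nu=\nu\circ h$ on some disk $\Omega_{w,s}$ with $s>\varrho$.
\end{defn}

The choice of uniformization does not matter here, since changing it merely
conjugates $h$. The key step is the next lemma, which holds for all disk-type
surfaces.

\begin{lem}\label{lem:local}
Let $z_0\in\D$ and $0<r<R$, and put $B=\Omega_{z_0,R-r}$. There is an
$m_0\in\Md$ such that
\begin{equation}\label{e:key}
\dd^R(\M,\N)\geq\tfrac12\,\mu(B)\,\norm{\mu-\nu\circ m_0}_{z_0,r}.
\end{equation}
In particular, if $\dd^R(\M,\N)=0$, then $\mu=\nu\circ m_0$ on
$\Omega_{z_0,r}$.
\end{lem}

\begin{proof}
Since $\mu(B)>0$, we can choose a disk $K=\Omega_{0,L}$ with
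$\nu(\D\setminus K)\leq\frac12\mu(B)$. On the compact set
$S=\{m\in\Md\,;\,m(z_0)\in\Omega_{0,L+R}\}$, the continuous function
$m\mapsto\norm{\mu-\nu\circ m}_{z_0,r}$ attains its minimum $\delta$ at some
$m_0$.

Suppose that $z\in B$, $m\in\Md$ and $m(z)\in K$. Then $m\in S$, because
$d^H(m(z_0),m(z))=d^H(z_0,z)\leq R$. Moreover
$\Omega_{z,R}\supset\Omega_{z_0,r}$, so that
\[
\norm{\mu-\nu\circ m}_{z,R}\geq\norm{\mu-\nu\circ m}_{z_0,r}\geq\delta.
\]
Thus $d^R_{\mu,\nu}\geq\delta$ on $B\times K$. By \eqref{e:frechet}, every
plan gives this set mass at least $\frac12\mu(B)$, which proves
\eqref{e:key}. The last assertion follows from the continuity of $\mu$ and
$\nu$.
\end{proof}

\begin{thm}[{cf.\ \cite[Theorem 3.15]{LD}}]\label{thm:main}
Let $\M=(\D,\mu)$ and $\N=(\D,\nu)$ be disk-type surfaces, at least one of
them singly $\varrho$-${}_H$fittable, and let $R>\varrho$. If
$\dd^R(\M,\N)=0$, then $\mu=\nu\circ m$ on all of $\D$ for some $m\in\Md$;
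that is, $m$ is an isometry from $\M$ onto $\N$.
\end{thm}

\begin{proof}
By symmetry, assume that $\N$ is the fittable surface. Fix $\varrho<s<r<R$.
For each $z\in\D$, use Lemma \ref{lem:local} to choose $m_z\in\Md$ with
$\mu=\nu\circ m_z$ on $\Omega_{z,r}$.

If $d^H(z,z')\leq r-s$, then $\Omega_{z,s}$ lies in both $\Omega_{z,r}$ and
$\Omega_{z',r}$, so $\nu\circ m_z=\mu=\nu\circ m_{z'}$ on $\Omega_{z,s}$.
Hence
\begin{equation}\label{e:overlap}
\nu=\nu\circ\big(m_{z'}\circ m_z^{-1}\big)\quad\text{on }\Omega_{m_z(z),s},
\end{equation}
and Definition \ref{def:fittable} gives $m_{z'}=m_z$. The map $z\mapsto m_z$
is thus locally constant. As $\D$ is connected, it has a single value $m$,
and $\mu(z)=\nu(m(z))$ for every $z$.
\end{proof}

Theorems \ref{thm:semi} and \ref{thm:main} together are the main result of
\cite{LD}: \emph{for every $R>\varrho$, $\dd^R$ is a metric on the singly
$\varrho$-${}_H$fittable disk-type surfaces, taken up to
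orientation-preserving isometry.}

Lipman and Daubechies also treat a hypothesis in which patches are measured
by their area \cite[Definition 3.16]{LD}. The same argument covers it.

\begin{defn}\label{def:area}
Let $A>0$. A surface $\N$ is \emph{singly $A$-${}_{\N}$fittable} if no two
distinct connected open subsets of $\N$ with area greater than $A$ are
isometric as Riemannian surfaces.
\end{defn}

On such a surface, any isometry $h$ from a connected open set $U$ of area
greater than $A$ onto an open subset of $\N$ is the identity. Indeed,
$h(U)=U$ by the definition, and applying the definition to $U\setminus\{p\}$
gives $h(p)=p$ for each $p\in U$.

\begin{thm}[{cf.\ \cite[Theorem 3.17]{LD}}]\label{thm:area}
Suppose that $\dd^R(\M,\N)=0$ for some $R>0$, and let $\rho>0$. The number
\[
A_\rho=\inf_{z\in\Omega_{0,\rho}}\mu(\Omega_{z,R/2})
\]
is positive. If $\N$ is singly $A$-${}_{\N}$fittable for some $A<A_\rho$,
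then $\mu=\nu\circ m$ on $\Omega_{0,\rho}$ for some $m\in\Md$.
\end{thm}

\begin{proof}
We have $A_\rho\geq\vol_H(\Omega_{0,R/2})\min_{\Omega_{0,\rho+R/2}}\mu>0$.
Take $s=R/2$ and $r=3R/4$, and choose the $m_z$ as in the previous proof. For
$z\in\Omega_{0,\rho}$ and $d^H(z,z')\leq r-s$, equation \eqref{e:overlap}
says that $m_{z'}\circ m_z^{-1}$ preserves the metric of $\N$ on a disk of
area $\nu(\Omega_{m_z(z),s})=\mu(\Omega_{z,s})>A$. It is therefore the
identity on that disk and, being a M\"obius transformation, on $\D$. So
$z\mapsto m_z$ is locally constant, hence constant, on $\Omega_{0,\rho}$.
\end{proof}

Exchanging $\M$ and $\N$ gives the conclusion in the form stated in
\cite{LD}.

\begin{rem}
We have not needed the existence of an optimal plan
\cite[Theorem 3.9]{LD}, but the standard argument gives it, again without
reference to the boundary. The set $\Pi(\mu,\nu)$ is weakly closed, and it is
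tight by \eqref{e:frechet}; by Prokhorov's theorem it is weakly compact.
Since $d^R_{\mu,\nu}$ is bounded and continuous, the infimum in
\eqref{e:distance} is attained.
\end{rem}

\begin{thebibliography}{9}

\bibitem{Boyer}
D.~M. Boyer, Y.~Lipman, E.~St.~Clair, J.~Puente, B.~A. Patel, T.~Funkhouser,
J.~Jernvall and I.~Daubechies, \emph{Algorithms to automatically quantify the
geometric similarity of anatomical surfaces}, Proc. Natl. Acad. Sci. USA
\textbf{108} (2011), 18221--18226; arXiv:1110.3649.

\bibitem{LD09}
Y.~Lipman and I.~Daubechies, \emph{Surface comparison with mass
transportation}, arXiv:0912.3488 (2009).

\bibitem{LD}
Y.~Lipman and I.~Daubechies, \emph{Conformal Wasserstein distances: comparing
surfaces in polynomial time}, Adv. Math. \textbf{227} (2011), 1047--1077.
Statement numbers refer to arXiv:1103.4408.

\bibitem{LPD}
Y.~Lipman, J.~Puente and I.~Daubechies, \emph{Conformal Wasserstein distance:
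II. Computational aspects and extensions}, Math. Comp. \textbf{82} (2013),
331--381; arXiv:1103.4681.

\bibitem{MR}
E.~Mossel and N.~Ross, \emph{Shotgun assembly of labeled graphs}, IEEE Trans.
Network Sci. Eng. \textbf{6} (2019), 145--157; arXiv:1504.07682.

\bibitem{Villani}
C.~Villani, \emph{Topics in Optimal Transportation}, Graduate Studies in
Mathematics \textbf{58}, American Mathematical Society, 2003.

\end{thebibliography}

\end{document}
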